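\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\var}{\text{\rm -var}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rates for Gaussian rough paths]{A short proof of the convergence rates\\ for Gaussian rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Gaussian process whose covariance has finite $\rho$-variation, $1\le\rho<2$. Friz and Riedel [Ann.\ Inst.\ Henri Poincar\'e Probab.\ Stat.\ 50 (2014) 154--194] bounded the rough path distance between $X$ and its approximations by any power less than $2-\rho$ of their $L^2$-distance. We give a short proof of this theorem for the whole range of parameters, including the existence of the lift. Multidimensional Young integration and the shuffle algebra are replaced by H\"older's inequality for Gram matrices of dyadic increments. The proof also shows that no bound on the cross-covariances of the approximations is needed.
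\end{abstract}

\maketitle

\section{Introduction}

In \emph{rough path theory} \cite{L98,FV10}, the solution of a differential equation
\[
dy_t=V(y_t)\,dx_t
\]
is a locally Lipschitz function of the signal $x\colon[0,1]\to\R^d$, provided that $x$ is taken together with sufficiently many of its iterated integrals
\begin{equation}\label{eq:iterated}
\bx^n_{s,t}=\int_{s<u_1<\dots<u_n<t}dx_{u_1}\otimes\dots\otimes dx_{u_n},
\qquad S_N(x)=(1,\bx^1,\dots,\bx^N).
\end{equation}
The error made by replacing a random signal $X$ with a piecewise linear or smooth approximation is therefore governed by the error in $S_N(X)$. Coutin and Qian \cite{CQ02} proved that the iterated integrals of piecewise linear approximations converge for fractional Brownian motion with Hurst parameter $H>1/4$. Friz and Victoir \cite{FV10a} extended this to Gaussian processes for which the following quantity is finite for some $\rho<2$.

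\begin{definition}
For an interval $I=[s,t]$ write $X_I=X_{s,t}=X_t-X_s$, and set $R_X(I\times J)=\E[X_I\otimes X_J]$. The \emph{$\rho$-variation of the covariance} on $[s,t]^2$ is
\[
V_\rho(R_X,[s,t]^2)=\sup_{D,D'}\Big(\sum_{I\in D,\,J\in D'}|R_X(I\times J)|^\rho\Big)^{1/\rho},
\]
where $D$ and $D'$ range over the finite partitions of $[s,t]$ into intervals.
\end{definition}

The rate of convergence was found by Friz and Riedel \cite[Theorems 1 and 5]{FR14}. We state their result first for piecewise linear approximations. The general form is in Section \ref{sec:main}, and the rough path notation is recalled in Section \ref{sec:notation}.

\begin{theorem}[Friz--Riedel]\label{thm:intro}
Let $X\colon[0,1]\to\R^d$ be a continuous centred Gaussian process with independent components, and suppose that $V_\rho(R_X,[0,1]^2)\le K$ for some $\rho\in[1,2)$. Let $X^{(k)}$ be its piecewise linear interpolation with mesh $1/k$.
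\begin{enumerate}
\item[(a)] For every $p\in(2\rho,4)$ there is a random element $\bX$ of $C^{0,p\var}([0,1],G^{[p]}(\R^d))$ such that, for all $r\ge1$,
\[
\big|\varrho_{p\var}\big(S_{[p]}(X^{(k)}),\bX\big)\big|_{L^r}\to0\qquad(k\to\infty).
\]
The lifts $S_N(\bX)$ do not depend on $p$.
\item[(b)] Let $\gamma>\rho$ with $\frac1\gamma+\frac1\rho>1$, let $q>2\gamma$, and let $N\in\mathbb N$. There is a constant $C=C(q,\rho,\gamma,K,N)$ such that, for all $k$ and all $r\ge1$,
\[
\big|\varrho_{q\var}\big(S_N(X^{(k)}),S_N(\bX)\big)\big|_{L^r}
\le C\,r^{N/2}\sup_{0\le t\le1}\big|X^{(k)}_t-X_t\big|_{L^2}^{1-\rho/\gamma}.
\]
\end{enumerate}
\end{theorem}

The conditions on $\gamma$ say precisely that
\begin{equation}\label{eq:theta}
\theta:=1-\rho/\gamma\quad\text{satisfies}\quad 0<\theta<2-\rho .
\end{equation}
When $|X_{s,t}|_{L^2}=O(|t-s|^{1/(2\rho)})$ and the vector fields are $C^\infty$-bounded, the Borel--Cantelli lemma turns (b) into the almost sure Wong--Zakai rate $k^{-(1/\rho-1/2-\varepsilon)}$; see \cite[Section 6]{FR14}.

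The purpose of this note is to give a simpler proof. We describe the argument and its relation to earlier work.

\begin{itemize}
\item The proof in \cite{FR14} estimates levels $1$ to $4$ word by word, after a reduction in the shuffle algebra. It uses Young integrals in two, three and four variables, with the corresponding controls. The existence of $\bX$, its moment bounds and a Kolmogorov criterion are taken from \cite[Chapter 15]{FV10}. We use none of these.

\item Our proof rests on one scalar estimate. Up to level $3$, every coordinate of \eqref{eq:iterated} is either a power of an increment or a single integral $\int f\,dg$ with $f$ independent of $g$. The difference of two consecutive dyadic Riemann sums of such an integral has as its second moment the inner product of two Gram matrices. H\"older's inequality and a short matrix lemma (Lemma \ref{lem:matrix}) then produce the exponent $2-\rho$. From level $4$ on the triangle inequality is enough, because $4-\theta>2\rho$.

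\item Two shorter approaches are known, and neither gives the full theorem. Riedel and Xu \cite{RX13} assume $\rho<3/2$ and reach the exponents $\theta<3-2\rho$, which is the range \eqref{eq:theta} only for $\rho=1$. Gassiat and Klose \cite{GK23} use the Poincar\'e inequality on Wiener space, and recover the rates for fractional Brownian motion with $H>1/4$. They assume complementary Young regularity of the Cameron--Martin space, which the embedding of \cite{FV10a} derives from finite $\rho$-variation only when $\rho<3/2$.

\item Several ingredients are borrowed. Both \cite{RX13} and \cite{GK23} run Lyons' extension argument with two exponents, and \cite{GK23} points out that three levels then suffice. We use the dyadic form of this argument, as in \cite{FP06}. Dyadic constructions of the L\'evy area appear in \cite{CQ02}. The closest precedent for Proposition \ref{prop:integral} is \cite[Section 6.1]{GIP16}, where Gubinelli, Imkeller and Perkowski construct the area of independent processes from their Schauder expansions under a variation condition on the covariance. Lemma \ref{lem:wick} is a dyadic variant of a Wick computation in \cite{FV10a}, with the binary decomposition of Rademacher and Menshov in place of a two-dimensional control. The time change and the chaining in Section \ref{sec:main} are standard; cf.\ \cite[Appendix A]{FV10}.

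\item In \cite{FV10a,FR14,RX13}, two processes $X$ and $Y$ are compared under a bound on the $\rho$-variation of the joint covariance $R_{(X,Y)}$. By Lemma \ref{lem:matrix}, bounds on $R_X$ and $R_Y$ are enough. We have not found this observation in the literature on $\rho$-variation, although \cite{GK23} has an analogue under its own hypothesis.
\end{itemize}

Section \ref{sec:notation} fixes notation and lists the standard facts that we use. Section \ref{sec:identities} contains two deterministic lemmas, and Section \ref{sec:gram} contains the scalar estimate. In Section \ref{sec:estimates} we bound all levels in $L^2$. Section \ref{sec:main} proves the general theorem and deduces Theorem \ref{thm:intro}.

\section{Notation and basic facts}\label{sec:notation}

The dimension $d$ is fixed and, as in \cite{FR14}, is not listed among the parameters of a constant. Tensor powers of $\R^d$ carry the Euclidean norm, so that $|a\otimes b|=|a||b|$. We write $\D_m$ for the partition of $[0,1]$ into $2^m$ intervals of equal length, and $I_-$, $I_+$ for the left and right halves of an interval $I$. The distance in Theorem \ref{thm:intro} is
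\[
\varrho_{q\var}(\bx,\by)=\max_{1\le n\le N}\ \sup_D\Big(\sum_{I\in D}|\bx^n_I-\by^n_I|^{q/n}\Big)^{n/q},
\]
where $N$ is the number of levels of $\bx$ and $\by$, and $D$ ranges over the partitions of $[0,1]$.

If $x$ is continuous and of finite variation, the integrals \eqref{eq:iterated} are invariant under continuous nondecreasing time changes and satisfy $|\bx^n_I|\le|x|_{1\var;I}^n$. They also satisfy Chen's identity
\[
\bx^n_{s,t}=\sum_{k=0}^n\bx^k_{s,u}\otimes\bx^{n-k}_{u,t}\qquad(s\le u\le t,\quad \bx^0=1).
\]
The space $C^{0,p\var}([0,1],G^{[p]}(\R^d))$ of geometric $p$-rough paths is the closure of the set of lifts $S_{[p]}(x)$ under $\varrho_{p\var}$. It is complete and separable. Each of its elements $\bx$ has a Lyons lift $S_N(\bx)$, which is the truncation if $N\le[p]$. If $S_{[p]}(x_k)\to\bx$ in this space, then $S_N(x_k)_{s,t}\to S_N(\bx)_{s,t}$ for all $s\le t$ and all $N$. See \cite[Theorems 2.2.1 and 2.2.2]{L98} or \cite[Chapters 7--9]{FV10}.

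We need three facts about centred, jointly Gaussian variables \cite[Chapters 1, 5 and 6]{J97}. First, convergence in probability implies convergence in $L^2$, so a continuous Gaussian process has a continuous covariance. The second is Wick's formula
\[
\E[\xi_1\xi_2\xi_3\xi_4]=\E[\xi_1\xi_2]\E[\xi_3\xi_4]+\E[\xi_1\xi_3]\E[\xi_2\xi_4]+\E[\xi_1\xi_4]\E[\xi_2\xi_3],
\]
which gives $|\xi_1\xi_2|_{L^2}\le\sqrt3\,|\xi_1|_{L^2}|\xi_2|_{L^2}$. The third is hypercontractivity. If the coordinates of $F$ and $F'$ are limits in probability of polynomials of degree at most $n$ in such variables, then
\begin{equation}\label{eq:hyper}
|F|_{L^r}\le C_n r^{n/2}|F|_{L^2}\quad(r\ge1),
\qquad\text{and hence}\qquad
|F\otimes F'|_{L^2}\le C_n'|F|_{L^2}|F'|_{L^2}.
\end{equation}
Iterated integrals of order at most $n$ of a Gaussian process with continuous paths of finite variation are of this kind, since they are limits of Riemann sums.

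\section{Identities for iterated integrals}\label{sec:identities}

All paths in this section are continuous and of finite variation.

\begin{lemma}\label{lem:words}
For $n\le3$, each coordinate of $\bx^n_{0,1}$ either equals $(x^i_{0,1})^n/n!$ or is one of
\begin{align*}
\bx^{i,j}_{0,1}&=\int_0^1x^i_{0,u}\,dx^j_u, &
\bx^{i,j,k}_{0,1}&=\int_0^1x^i_{0,u}\,x^k_{u,1}\,dx^j_u,\\
\bx^{i,i,j}_{0,1}&=\frac12\int_0^1(x^i_{0,u})^2\,dx^j_u, &
\bx^{j,i,i}_{0,1}&=\frac12\int_0^1(x^i_{u,1})^2\,dx^j_u,
\end{align*}
where $i\ne j$ and $k\ne j$. The case $i=k$ is allowed.
\end{lemma}

\begin{proof}
In a word of length three, the middle letter agrees with both neighbours, with exactly one, or with neither. So the list is complete. The formulas follow from Fubini's theorem, integrating last in the variable that carries the letter $j$.
\end{proof}

For real paths $f,g$ and $m\ge1$, put
\[
T_m(f,g)=\sum_{I\in\D_{m-1}}f_{I_-}\,g_{I_+}.
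\]

\begin{lemma}\label{lem:dyadic}
We have
\begin{align}
\int_0^1f\,dg&=f_0\,g_{0,1}+\sum_{m\ge1}T_m(f,g),\label{eq:riemann}\\
\bx^n_{0,1}&=\sum_{m\ge1}\ \sum_{I\in\D_{m-1}}\ \sum_{k=1}^{n-1}\bx^k_{I_-}\otimes\bx^{n-k}_{I_+}\qquad(n\ge2).\label{eq:sewing}
\end{align}
\end{lemma}

\begin{proof}
Stop both series at $m=M$. The right side of \eqref{eq:riemann} becomes the left-point Riemann sum along $\D_M$. By Chen's identity, the right side of \eqref{eq:sewing} telescopes to $\bx^n_{0,1}-\sum_{I\in\D_M}\bx^n_I$. The last sum has norm at most $|x|_{1\var;[0,1]}\max_{I\in\D_M}|x|_{1\var;I}^{n-1}$, which tends to $0$.
\end{proof}

\section{Gram matrices and integrals of independent processes}\label{sec:gram}

Fix $\rho\in[1,2)$ and let $\rho'=\rho/(\rho-1)\in(2,\infty]$. For a vector or a matrix, $\|\cdot\|_p$ denotes the $\ell^p$-norm of its entries.

\begin{lemma}\label{lem:matrix}
Let $P$ and $Q$ be real symmetric matrices such that $Q$ and $P-Q$ are positive semidefinite. If all diagonal entries of $Q$ are at most $a$, then
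\[
\|Q\|_{\rho'}\le a^{2-\rho}\,\|P\|_\rho^{\rho-1}.
\]
\end{lemma}

\begin{proof}
Since $Q$ is positive semidefinite, $\|Q\|_\infty\le a$. This is the claim for $\rho=1$. For $\rho>1$, we use $\tr(Q(P-Q))\ge0$ and H\"older's inequality to get
\[
\|Q\|_{\rho'}^{\rho'}\le a^{\rho'-2}\tr(Q^2)\le a^{\rho'-2}\tr(QP)\le a^{\rho'-2}\|Q\|_{\rho'}\|P\|_\rho .
\]
If $Q\ne0$, divide by $\|Q\|_{\rho'}$ and raise to the power $\rho-1=1/(\rho'-1)$.
\end{proof}

For a real square-integrable process $f$, let
\[
G_m(f)=\big(\E[f_If_J]\big)_{I,J\in\D_m}
\]
be the Gram matrix of its dyadic increments. It is positive semidefinite.

\begin{definition}
A real square-integrable process $f$ with continuous paths of finite variation is \emph{$L$-tame} if $\E f_0^2\le L$ and, for all $m\ge0$,
\[
\max_{I\in\D_m}\E f_I^2\le L\,2^{-m/\rho},\qquad \|G_m(f)\|_\rho\le L\,(m+1)^2 .
\]
\end{definition}

The next proposition does not require the processes to be Gaussian.

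\begin{proposition}\label{prop:integral}
Let $f,\tilde f,g,\tilde g$ be $L$-tame, with $(f,\tilde f)$ independent of $(g,\tilde g)$. Suppose that $|f_t-\tilde f_t|_{L^2}\le\eta$ and $|g_t-\tilde g_t|_{L^2}\le\eta$ for all $t$. Then, for $0<\theta<2-\rho$,
\[
\Big|\int_0^1f\,dg-\int_0^1\tilde f\,d\tilde g\Big|_{L^2}\le C(\rho,\theta,L)\,(\eta+\eta^\theta).
\]
\end{proposition}

\begin{proof}
If $a$ and $b$ are independent square-integrable processes, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\E\,T_m(a,b)^2=\sum_{I,J\in\D_{m-1}}\E[a_{I_-}a_{J_-}]\,\E[b_{I_+}b_{J_+}]\le\|G_m(a)\|_{\rho'}\,\|G_m(b)\|_\rho ,
\end{equation}
and the same bound holds with $\rho$ and $\rho'$ exchanged.

Take $Q=G_m(f-\tilde f)$ and $P=2G_m(f)+2G_m(\tilde f)$. Then $P-Q=G_m(f+\tilde f)$ is positive semidefinite, $\|P\|_\rho\le4L(m+1)^2$, and the diagonal entries of $Q$ are at most $4\min(\eta^2,L2^{-m/\rho})$. By Lemma \ref{lem:matrix},
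\[
\|G_m(f-\tilde f)\|_{\rho'}\le C(m+1)^{2(\rho-1)}\min\big(\eta^2,2^{-m/\rho}\big)^{2-\rho},
\]
and likewise for $g-\tilde g$. Now write $T_m(f,g)-T_m(\tilde f,\tilde g)=T_m(f-\tilde f,g)+T_m(\tilde f,g-\tilde g)$. Apply \eqref{eq:holder} to each term, with the exponent $\rho'$ on the difference. This gives
\begin{align*}
|T_m(f,g)-T_m(\tilde f,\tilde g)|_{L^2}
&\le C(m+1)^\rho\min\big(\eta,2^{-m/(2\rho)}\big)^{2-\rho}\\
&\le C\,\eta^\theta\,(m+1)^\rho\,2^{-m(2-\rho-\theta)/(2\rho)},
\end{align*}
which is summable in $m$. By independence we also have $|f_0g_{0,1}-\tilde f_0\tilde g_{0,1}|_{L^2}\le3\sqrt L\,\eta$. The claim follows from \eqref{eq:riemann} and Minkowski's inequality.
\end{proof}

\section{The main estimates}\label{sec:estimates}

By a \emph{Gaussian pair} we mean a centred Gaussian process $(X,Y)\colon[0,1]\to\R^d\times\R^d$, with continuous paths of finite variation, such that $(X^1,Y^1),\dots,(X^d,Y^d)$ are independent. We put
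\[
\delta=\delta(X,Y)=\sup_{I\subset[0,1]}|X_I-Y_I|_{L^2}.
\]
The pair is \emph{normalised} if, for every interval $I$,
\[
V_\rho(R_X,I^2)\le|I|^{1/\rho}\quad\text{and}\quad V_\rho(R_Y,I^2)\le|I|^{1/\rho}.
\]
In that case $|X^i_I|_{L^2}$ and $|Y^i_I|_{L^2}$ are at most $|I|^{1/(2\rho)}$, and so $\delta\le2\sqrt d$. This section proves the following estimates.

\begin{proposition}\label{prop:levels}
Let $0<\theta<2-\rho$ and $n\ge1$. There is a constant $C=C(\rho,\theta,n)$ such that, for every normalised Gaussian pair and every interval $I$,
\begin{align}
|\bX^n_I|_{L^2}+|\bY^n_I|_{L^2}&\le C\,|I|^{n/(2\rho)},\label{eq:size}\\
|\bX^n_I-\bY^n_I|_{L^2}&\le C\,\delta^\theta\,|I|^{(n-\theta)/(2\rho)}.\label{eq:diff}
\end{align}
\end{proposition}

For a given $n$, it is enough to prove that all normalised pairs satisfy
\begin{equation}\label{eq:unit}
|\bX^n_{0,1}-\bY^n_{0,1}|_{L^2}\le C\,\delta^\theta .
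\end{equation}
Indeed, for $I=[s,t]$ the pair $(\hat X,\hat Y)_u=|I|^{-1/(2\rho)}(X,Y)_{s+u|I|}$ is again normalised, with
\[
\delta(\hat X,\hat Y)\le|I|^{-1/(2\rho)}\delta,\qquad \hat{\bX}^n_{0,1}=|I|^{-n/(2\rho)}\,\bX^n_I,\qquad \hat{\bY}^n_{0,1}=|I|^{-n/(2\rho)}\,\bY^n_I .
\]
So \eqref{eq:unit} for $(\hat X,\hat Y)$ gives \eqref{eq:diff}, and \eqref{eq:unit} for $(\hat X,0)$ and $(0,\hat Y)$ gives \eqref{eq:size}.

\subsection{The integrands}

\begin{lemma}\label{lem:wick}
Let $X$ belong to a normalised Gaussian pair. Let each of $A$ and $B$ be one of the processes $u\mapsto X^i_{0,u}$ or $u\mapsto X^i_{u,1}$, $1\le i\le d$. Then $A$ and $AB$ are $12$-tame.
\end{lemma}

\begin{proof}
For $A$ this is immediate from the normalisation. Let $f=AB$; then $\E f_0^2\le3$. For $I=[s,t]\in\D_m$ we have
\[
f_I=A_IB_t+B_IA_s .
\]
Both summands have the form $\pm X^i_I\,\xi$, where $\xi$ is a component of $X_{0,u}$ or $X_{u,1}$ and $u$ is a multiple of $2^{-m}$. Since $|\xi|_{L^2}\le1$, we get $\E f_I^2\le12\cdot2^{-m/\rho}$.

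By the binary expansions of $u$ and $1-u$, each of $[0,u]$ and $[u,1]$ is a union of non-overlapping dyadic intervals, at most one from each of $\D_0,\dots,\D_m$. Hence, for every $\xi$ of the above form,
\[
|\E[X^i_I\,\xi]|\le c_I:=\sum_{l=0}^m\max_{J\in\D_l}|R_X(I\times J)| .
\]
The vector $c=(c_I)_{I\in\D_m}$ satisfies
\[
\|c\|_\rho\le\sum_{l=0}^m\Big(\sum_{I\in\D_m,\,J\in\D_l}|R_X(I\times J)|^\rho\Big)^{1/\rho}\le m+1 .
\]
For $I,J\in\D_m$, the entry $\E[f_If_J]$ is a sum of four terms $\pm\E[X^i_I\,\xi\,X^j_J\,\xi']$. By Wick's formula, each has modulus at most $|R_X(I\times J)|+2c_Ic_J$. Therefore
\[
\|G_m(f)\|_\rho\le4\big(1+2\|c\|_\rho^2\big)\le12(m+1)^2 .\qedhere
\]
\end{proof}

\subsection{Lower levels}

\begin{proof}[Proof of \eqref{eq:unit} for $n\le3$]
Since $\delta\le2\sqrt d$ and $\theta<1$, we have $\delta\le C\delta^\theta$. We go through the coordinates listed in Lemma \ref{lem:words}. Factoring the difference of powers and using \eqref{eq:hyper} gives
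\[
\big|(X^i_{0,1})^n-(Y^i_{0,1})^n\big|_{L^2}\le C\delta .
\]
Up to a factor $\frac12$, every other coordinate of $\bX^n_{0,1}$ is $\int_0^1f\,dg$. Here $g=X^j_{0,\cdot}$, and $f$ is a process $A$ or $AB$ as in Lemma \ref{lem:wick}, built from components other than the $j$-th. Build $\tilde f$ and $\tilde g$ from $Y$ in the same way. The four processes are $12$-tame, and $(f,\tilde f)$ is independent of $(g,\tilde g)$. Since
\[
AB-\tilde A\tilde B=(A-\tilde A)B+\tilde A(B-\tilde B),
\]
Proposition \ref{prop:integral} applies with $\eta=2\sqrt3\,\delta$ and gives \eqref{eq:unit}.
\end{proof}

\subsection{Higher levels}

\begin{proof}[Proof of \eqref{eq:unit} for $n\ge4$]
By induction, \eqref{eq:size} and \eqref{eq:diff} hold on all levels below $n$. Let $I\in\D_{m-1}$ and $1\le k\le n-1$. By these bounds and \eqref{eq:hyper}, the tensor
\[
\bX^k_{I_-}\otimes\bX^{n-k}_{I_+}-\bY^k_{I_-}\otimes\bY^{n-k}_{I_+}
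=(\bX^k_{I_-}-\bY^k_{I_-})\otimes\bX^{n-k}_{I_+}+\bY^k_{I_-}\otimes(\bX^{n-k}_{I_+}-\bY^{n-k}_{I_+})
\]
has $L^2$-norm at most $C\delta^\theta2^{-m(n-\theta)/(2\rho)}$. So \eqref{eq:sewing} yields
\[
|\bX^n_{0,1}-\bY^n_{0,1}|_{L^2}\le C\,\delta^\theta\sum_{m\ge1}2^m\,2^{-m(n-\theta)/(2\rho)} .
\]
The series converges because $n-\theta>2+\rho>2\rho$. This completes the proof of Proposition \ref{prop:levels}.
\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $X$, $\rho$ and $K$ be as in Theorem \ref{thm:intro}. Let $X^{(k)}$, $k\in\mathbb N$, be processes with continuous paths of finite variation such that
\begin{enumerate}
\item[(i)] $(X,X^{(1)},X^{(2)},\dots)$ is centred Gaussian, and the $d$ families $(X^i,X^{(1),i},X^{(2),i},\dots)$ are independent;
\item[(ii)] $V_\rho(R_{X^{(k)}},[0,1]^2)\le K$ for all $k$;
\item[(iii)] $\delta_k:=\sup_t|X^{(k)}_t-X_t|_{L^2}\to0$.
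\end{enumerate}
Then assertions {\rm(a)} and {\rm(b)} of Theorem \ref{thm:intro} hold for the sequence $(X^{(k)})$.
\end{theorem}

We first compare two processes of finite variation.

\begin{proposition}\label{prop:pair}
Let $(X,Y)$ be a Gaussian pair such that $V_\rho(R_X,[0,1]^2)$ and $V_\rho(R_Y,[0,1]^2)$ are at most $K$. Let $\gamma,q,N$ be as in Theorem \ref{thm:intro}{\rm(b)}, and let $\theta=1-\rho/\gamma$. Then, for all $r\ge1$,
\[
\big|\varrho_{q\var}\big(S_N(X),S_N(Y)\big)\big|_{L^r}\le C(q,\rho,\gamma,K,N)\,r^{N/2}\,\delta(X,Y)^\theta .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: time change.} Put $\kappa=2K^\rho+1$ and
\[
v(s,t)=V_\rho(R_X,[s,t]^2)^\rho+V_\rho(R_Y,[s,t]^2)^\rho+(t-s).
\]
Concatenating partitions shows that $v(0,s)+v(s,t)\le v(0,t)$. Thus $\varphi(t)=v(0,t)/v(0,1)$ is strictly increasing. The map $\tau(a)=\inf\{t:\varphi(t)\ge a\}$ is nondecreasing on $[0,1]$ and satisfies $\tau(\varphi(t))=t$. It is therefore onto $[0,1]$, and hence continuous.

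If $\tau(a)<s<t<\tau(b)$, then $a\le\varphi(s)<\varphi(t)<b$, so $v(s,t)\le\kappa(b-a)$. The covariances are continuous, so we may let $s\downarrow\tau(a)$ and $t\uparrow\tau(b)$ in each of the finite sums defining $v$. This gives $v(\tau(a),\tau(b))\le\kappa(b-a)$. Hence the pair $\kappa^{-1/(2\rho)}(X\circ\tau,Y\circ\tau)$ is normalised. The time change leaves $\varrho_{q\var}$ and $\delta$ unchanged, and the scalar factor affects only the constant. We may thus assume that $(X,Y)$ is normalised. We also assume $\delta>0$, since otherwise $X$ and $Y$ have the same increments.

\emph{Step 2: dyadic intervals.} For $1\le n\le N$ let
\[
M_n=\sum_{m\ge0}2^{mn/q}\max_{I\in\D_m}\Big(|\bX^n_I|+|\bY^n_I|+\delta^{-\theta}|\bX^n_I-\bY^n_I|\Big).
\]
Both exponents of $|I|$ in Proposition \ref{prop:levels} are at least $n(1-\theta)/(2\rho)=n/(2\gamma)$. Put $\beta=\frac1{2\gamma}-\frac1q>0$. Bounding the maximum by the $\ell^r$-norm and using \eqref{eq:hyper}, we get
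\begin{equation}\label{eq:Mn}
|M_n|_{L^r}\le C\,r^{n/2}\sum_{m\ge0}2^{m(1/r-n\beta)}\le C\,r^{n/2}\qquad(r\ge2/\beta).
\end{equation}
By monotonicity of the $L^r$-norms, the bound $|M_n|_{L^r}\le Cr^{n/2}$ extends to all $r\ge1$.

\emph{Step 3: all intervals.} Let $s<t$ be dyadic rationals, and let $I_1,I_2,\dots$ be the finitely many maximal dyadic subintervals of $[s,t]$, from left to right. They partition $[s,t]$, and each length occurs at most twice. Therefore
\begin{equation}\label{eq:chain}
\sum_j\Big(|\bX^n_{I_j}|+|\bY^n_{I_j}|+\delta^{-\theta}|\bX^n_{I_j}-\bY^n_{I_j}|\Big)\le2M_n\,(t-s)^{n/q}.
\end{equation}
By Chen's identity,
\[
\bX^n_{s,t}=\sum_{n_1+\dots+n_l=n}\ \sum_{j_1<\dots<j_l}\bX^{n_1}_{I_{j_1}}\otimes\dots\otimes\bX^{n_l}_{I_{j_l}},
\]
where $l$ and $n_1,\dots,n_l$ range over the positive integers. Subtract the same formula for $\bY$, and exchange the $l$ factors one at a time. Then take norms, drop the constraint $j_1<\dots<j_l$, and use \eqref{eq:chain}. For all $n\le N$ this gives
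\[
|\bX^n_{s,t}-\bY^n_{s,t}|\le\delta^\theta M\,(t-s)^{n/q},
\qquad M:=\sum_{n_1+\dots+n_l\le N}l\,2^l\,M_{n_1}\cdots M_{n_l}.
\]
By continuity the bound holds for all $s<t$. Raising it to the power $q/n$ and summing over a partition, we obtain $\varrho_{q\var}(S_N(X),S_N(Y))\le\delta^\theta M$. Finally, H\"older's inequality and \eqref{eq:Mn} give
\[
|M_{n_1}\cdots M_{n_l}|_{L^r}\le\prod_{i=1}^l|M_{n_i}|_{L^{lr}}\le C\,r^{N/2},
\]
so $|M|_{L^r}\le Cr^{N/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each $(X^{(k)},X^{(l)})$ is a Gaussian pair with $\delta(X^{(k)},X^{(l)})\le2(\delta_k+\delta_l)$. For all admissible $\gamma,q,N$, Proposition \ref{prop:pair} gives
\begin{equation}\label{eq:cauchy}
\big|\varrho_{q\var}\big(S_N(X^{(k)}),S_N(X^{(l)})\big)\big|_{L^r}\le C\,r^{N/2}(\delta_k+\delta_l)^{1-\rho/\gamma}.
\end{equation}
Fix $p\in(2\rho,4)$. The choice $q=p$, $N=[p]$, $\gamma\in(\rho,p/2)$ is admissible, because $\rho$ and $\gamma$ are then both less than $2$. So $S_{[p]}(X^{(k)})$ is Cauchy in probability in the space of geometric $p$-rough paths. Let $\bX$ be its limit. Each $S_N(\bX)_{s,t}$ is the limit in probability of $S_N(X^{(k)})_{s,t}$, and hence does not depend on $p$.

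Along a subsequence, almost surely, $S_N(X^{(l)})_{s,t}\to S_N(\bX)_{s,t}$ for all $s\le t$ and all $N$. The distance $\varrho_{q\var}$ is a supremum of continuous functions of finitely many increments, so it is lower semicontinuous under this convergence. Letting $l\to\infty$ in \eqref{eq:cauchy} and applying Fatou's lemma proves (b). The case $q=p$, $N=[p]$ of (b) gives the convergence in (a).
\end{proof}

\subsection{Piecewise linear and mollifier approximations}

Both kinds of approximation have the form
\begin{equation}\label{eq:average}
Z_t=\int X_{\sigma_u(t)}\,\mu(du),
\end{equation}
where $\mu$ is a probability measure and each $\sigma_u\colon[0,1]\to[0,1]$ is nondecreasing, with $|\sigma_u(t)-t|\le h$.

For linear interpolation along a partition $(t_j)$ of mesh $h$, let $\mu$ be uniform on $(0,1)$. For $t=t_j+\lambda(t_{j+1}-t_j)$ with $0\le\lambda\le1$, set $\sigma_u(t)=t_{j+1}$ if $u<\lambda$ and $\sigma_u(t)=t_j$ otherwise. For convolution at scale $h$ with a smooth probability density $\phi$ supported in $[-1,1]$, where $X$ is extended by constants outside $[0,1]$, take $\mu(du)=\phi(u)\,du$ and $\sigma_u(t)=\min(1,\max(0,t-hu))$.

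\begin{corollary}\label{cor:linear}
Theorem \ref{thm:main} applies to every sequence of piecewise linear or mollifier approximations with $h\to0$. In particular, Theorem \ref{thm:intro} holds.
\end{corollary}

\begin{proof}
Each $Z^i_t$ lies in the closed linear span of the values of $X^i$, which gives (i). By \eqref{eq:average},
\[
R_Z([s,t]\times[s',t'])=\iint R_X\big([\sigma_u(s),\sigma_u(t)]\times[\sigma_w(s'),\sigma_w(t')]\big)\,\mu(du)\,\mu(dw).
\]
As $[s,t]$ runs through a partition, the intervals $[\sigma_u(s),\sigma_u(t)]$ do not overlap. Minkowski's inequality therefore gives $V_\rho(R_Z,[0,1]^2)\le V_\rho(R_X,[0,1]^2)$, which is (ii). Finally, $|Z_t-X_t|_{L^2}\le\sup_{|I|\le h}|X_I|_{L^2}$, and this tends to $0$ with $h$ because the covariance is continuous. So (iii) holds.
\end{proof}

\begin{remark}\label{rem:unique}
The limit $\bX$ in Theorem \ref{thm:main} does not depend on the approximating sequence. Indeed, (i)--(iii) remain true when a given sequence is interlaced with the piecewise linear one.
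\end{remark}

\subsection{General approximation operators}

It remains to check that Theorem \ref{thm:main} covers the formulation in \cite[Theorem 5]{FR14}. There $X^{(k)}=\Lambda_kX$, where the continuous linear operators
\[
\Lambda_k\colon C^{p\var}([0,1],\R)\to C^{1\var}([0,1],\R),\qquad p\in(2\rho,4),
\]
act componentwise and satisfy the following conditions.
\begin{enumerate}
\item[(1)] $\Lambda_kx\to x$ uniformly, for every $x\in C^{p\var}$.
\item[(2)] $\sup_{k,l}|R_{(\Lambda_kX,\Lambda_lX)}|_{\tilde\rho\var}\le C(\tilde\rho)\,|R_X|_{\tilde\rho\var}$ whenever the right side is finite.
\end{enumerate}
Here $|R|_{\tilde\rho\var}$ is the controlled variation. It is defined like $V_{\tilde\rho}(R,[0,1]^2)$, but with arbitrary partitions of the square into rectangles. We have stated the hypotheses as they are used in \cite{FR14}, where $(\Lambda_kX,\Lambda_lX)$ is treated as Gaussian and (2) is applied at an exponent slightly larger than $\rho$. To translate (2), and for no other purpose, we need the comparison \cite[Theorem 1]{FV11}:
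\begin{equation}\label{eq:compare}
V_{\tilde\rho}(R,[0,1]^2)\le|R|_{\tilde\rho\var}\le C(\rho,\tilde\rho)\,V_\rho(R,[0,1]^2)\qquad(\tilde\rho>\rho\ge1).
\end{equation}

\begin{corollary}
Under {\rm(1)} and {\rm(2)}, assertions {\rm(a)} and {\rm(b)} of Theorem \ref{thm:intro} hold for $X^{(k)}=\Lambda_kX$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:intro}(a), the piecewise linear approximations converge to $X$ in $C^{p\var}$ in probability. So $(\Lambda_kX^i)_t$ is a limit in probability of linear combinations of values of $X^i$, and (i) holds. Choose $t_k$ with $|X^{(k)}_{t_k}-X_{t_k}|_{L^2}=\delta_k$. By (1), the Gaussian vectors $X^{(k)}_{t_k}-X_{t_k}$ tend to $0$ almost surely, hence in $L^2$. This is (iii).

For any $\lambda>1$, condition (2) and \eqref{eq:compare} give (ii) with $\lambda\rho$ in place of $\rho$ and a constant multiple of $K$ in place of $K$. We apply Theorem \ref{thm:main} with the exponents $\lambda\rho$ and $\lambda\gamma$. For (a), choose $\lambda$ with $2\lambda\rho<p$. For (b), choose $\lambda$ with $2\lambda\gamma<q$ and $\frac1\rho+\frac1\gamma>\lambda$, which also forces $\lambda\rho<2$. The exponent $1-\rho/\gamma$ is unchanged, and by Remark \ref{rem:unique} so is the limit $\bX$.
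\end{proof}

\end{document}
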